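\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bm,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\btheta}{\bm\theta}
\newcommand{\bvt}{\bm\vartheta}
\newcommand{\bc}{\bm c}
\newcommand{\bg}{\bm g}
\newcommand{\hc}{\widehat{\bm c}}
\newcommand{\mc}{\bar{\bm c}}

\begin{document}

\title[Bias expansion of tapered Yule-Walker estimators]
{A short proof of the bias expansion of tapered Yule-Walker estimators for weakly locally stationary processes}
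\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roueff and S\'anchez-P\'erez expanded the error of the tapered Yule-Walker
estimator of a weakly locally stationary process in powers of the bandwidth,
and deduced a minimax-rate estimator for every H\"older index. We give a short
self-contained proof of these results. A single Lipschitz inequality replaces
the estimator by a deterministic smooth function of the bandwidth, and the
expansion is Taylor's formula for that function. The proof also shows that a
symmetric taper removes every odd-order term, and that a bound on the $L^q$
risk requires only $q$ moments of the empirical covariances.
\end{abstract}

\maketitle

\section{Introduction}

Long records in economics, meteorology or signal processing are seldom
stationary, and a linear predictor fitted to them has to follow a slowly
changing covariance structure. The usual remedy is to fit an autoregression on
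a moving window. A wider window lowers the variance but creates a bias, and the
achievable accuracy depends on how much of this bias can be removed.

The locally stationary processes of \citet{Dahlhaus1996} give an asymptotic
meaning to this trade-off. In that framework, \citet{DG1998} computed the leading
bias and variance of the tapered Yule-Walker estimator. For time varying
autoregressive (TVAR) processes with $\beta$-H\"older coefficients,
\citet{MPR2005} proved the minimax lower bound $T^{-\beta/(2\beta+1)}$ and attained
it for $\beta\leq2$. The case of an arbitrary $\beta$, needed for the adaptive
predictors of \citet{GRS2015}, was settled by \citet{RSP2018}, hereafter RSP.
Working under weak local stationarity, they expand the error of the Yule-Walker
estimator in powers of the relative window length $M/T$ (their Theorem~3.2),
cancel these powers by Romberg extrapolation (Theorem~3.4), and obtain the
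optimal rate (Corollary~3.6). Their proof first expands each empirical
covariance into a polynomial, a remainder and a noise term. These expansions are
then inserted into a resolvent identity iterated $k=\lceil\beta\rceil-1$ times,
which leads to products of up to $k+1$ random matrices.

Our contribution is a simpler proof of these three statements, for the same
estimators. We compare the estimator with the Yule-Walker solution $\bvt(M/T)$ of
the covariances \emph{averaged over the window}, instead of comparing it with the
target $\bvt(0)$. Averaging preserves the lower bound on the spectral density, so
one Lipschitz inequality bounds the difference, for every outcome and every
bandwidth. This difference is already of the order of the allowed remainder.
What is left is to apply Taylor's formula to the deterministic function $\bvt$.
Thus the iterated identity, the expansion of the covariances and the
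multiplication of random expansions all disappear, and the random part of the
proof is the same for all $\beta$.

Two improvements follow. First, a bound in $L^q$ uses moments of order $q$ of the
empirical covariances, where the products above call for order $(k+1)q$. Second,
$\bvt$ is even when the taper is symmetric, so that $\lfloor k/2\rfloor+1$
bandwidths suffice for the extrapolation.

Several ingredients come from earlier work. Window-averaged covariances and
their Yule-Walker solutions are used, for an untapered one-sided window, by
\citet{KPF2019} in their study of finite-sample model choice. The first-order
perturbation identity and the a priori bound $2^d-1$ on Yule-Walker coefficients
are both in RSP (Appendix~A), who refer to \citet{DG1998} for similar lemmas. We
prove both again, the latter by the argument of \citet{Landau1987}, see
\citet[Theorem~4.1]{Simon2005}. The simplification lies in the order of the
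steps: the noise is removed first, and the only expansion comes last.

Section~\ref{sec:setting} describes the model and the estimator,
Section~\ref{sec:main} states the results, and Section~\ref{sec:tvar} applies them
to TVAR processes. The whole proof of the main results is in
Appendices~\ref{app:lemma} and~\ref{app:main}, and it uses no result from the
works cited above. Appendix~\ref{app:tvar} serves the application only.

\section{General setting}\label{sec:setting}

For a vector, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the Euclidean,
$\ell_1$ and sup norms, and $'$ is transposition. For a random vector,
$\|U\|_{L^q}=(\E\|U\|^q)^{1/q}$. We fix a prediction order $d\geq1$ and a smoothness
index $\beta=k+\alpha$, with $k\in\N$ and $\alpha\in(0,1]$.

\subsection{Main definitions}
The H\"older ball $\Lambda(\beta,R)$ consists of the $k$ times differentiable
functions $g$ on $\R$, scalar or vector valued, such that
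\[
\max_{0\leq n\leq k}\sup_{s}\|g^{(n)}(s)\|
+\sup_{0<|s-s'|<1}\frac{\|g^{(k)}(s)-g^{(k)}(s')\|}{|s-s'|^{\alpha}}\leq R\;.
\]
For such a function, $g^{(k)}$ is $\alpha$-H\"older on all of $\R$ with constant
$2R$. Hence Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Bigl\|g(b)-\sum_{\ell=0}^k\frac{g^{(\ell)}(0)}{\ell!}\,b^\ell\Bigr\|\leq 2R\,|b|^\beta\;,
\qquad b\in\R\;.
\end{equation}
Likewise $g$ itself is $\min(1,\beta)$-H\"older on $\R$ with constant $2R$.

\begin{definition}[Weak local stationarity]
Let $f:\R\times[-\pi,\pi]\to\R_+$ be measurable, with
$f(\cdot,\lambda)\in\Lambda(\beta,R)$ for every $\lambda$, and put
$\gamma(u,\ell)=\int_{-\pi}^{\pi}\rme^{\rmi\ell\lambda}f(u,\lambda)\,\rmd\lambda$.
An array $(X_{t,T})$ of centred square integrable real random variables, indexed
by integers $t$ and $T\geq T_0\geq1$, is $(\beta,R)$-\emph{weakly locally
stationary} with local spectral density $f$ if, for all $t$, $T$ and
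$0\leq\ell\leq d$,
\begin{equation}\label{eq:wls}
\bigl|\E[X_{t,T}X_{t-\ell,T}]-\gamma(t/T,\ell)\bigr|\leq R\,T^{-\min(1,\beta)}\;.
\end{equation}
\end{definition}

RSP require \eqref{eq:wls} at all lags; we only need those up to $d$.
Differentiation under the integral sign gives
$\gamma(\cdot,\ell)\in\Lambda(\beta,2\pi R)$, and letting $T\to\infty$ with
$t/T\to u$ in \eqref{eq:wls} shows that $\gamma(u,\ell)$ is real. The model
assumption is the following.
\begin{itemize}
\item[\textbf{(M-1)}] The array $(X_{t,T})$ is $(\beta,R)$-weakly locally
stationary, and $f\geq f_-$ for a constant $f_->0$.
\end{itemize}

\subsection{Statement of the problem}
Let $\cK$ be the set of real vectors $\bc=(c_0,\dots,c_d)$ of the form
$c_\ell=\int_{-\pi}^{\pi}\rme^{\rmi\ell\lambda}\varphi(\lambda)\,\rmd\lambda$, with
$\varphi\geq0$ integrable. We call $\varphi$ a \emph{density} of $\bc$. The
\emph{Yule-Walker map} $F:\cK\to\R^d$ is defined by $F(0)=0$ and, for $\bc\neq0$,
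\[
F(\bc)=\Gamma(\bc)^{-1}[c_1\,\dots\,c_d]'\;,\qquad
\Gamma(\bc)=(c_{|i-j|})_{1\leq i,j\leq d}\;.
\]
The invertibility of $\Gamma(\bc)$ is checked in Lemma~\ref{lem:lip}. The aim is to
estimate, at $u=t/T$, the local prediction coefficients
\[
\btheta_u=F\bigl(\gamma(u,0),\dots,\gamma(u,d)\bigr)\;.
\]

\subsection{Tapered Yule-Walker estimate}
Take a bandwidth $M\in2\N^*$ and a real taper $h$ on $(0,1]$, extended by zero to
$\R$. Given $t$ and $T$, define $\hc=(\widehat c_0,\dots,\widehat c_d)$ by
\[
\widehat c_\ell=\frac1M\sum_{s\in\Z}Y_sY_{s-\ell}\;,\qquad
Y_s=h(s/M)\,X_{t+s-M/2,T}\;.
\]
This vector lies in $\cK$, with density
$(2\pi M)^{-1}|\sum_sY_s\rme^{-\rmi s\lambda}|^2$. Taking expectations, so does
$\mc=\E[\hc]$. The estimator is
\[
\widehat\btheta_{t,T}(M)=F(\hc)\;.
\]
RSP divide by $H_M=\sum_{s=1}^Mh^2(s/M)$ instead of $M$, and use the value $0$ if
$H_M=0$. The estimator is the same, because $F$ is invariant under positive
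scaling and $H_M=0$ forces $\hc=0$.

\section{Main results in the general framework}\label{sec:main}

\subsection{Additional notation and assumptions}
We call $h$ \emph{symmetric} if $h(x)=h(1-x)$ on $(0,1)$. The next two assumptions
concern the taper and the noise level $Z=\|\hc-\mc\|_\infty$; in the second one,
$q\geq1$.
\begin{itemize}
\item[\textbf{(H)}] There are $0=u_0<\dots<u_N=1$ such that $h$ is
$\mathcal C^1$ on each $(u_{i-1},u_i]$. The suprema $\|h\|_\infty$ and
$\|h'\|_\infty$ over these intervals are finite, and $\int_0^1h^2=1$.
\item[\textbf{(C$_q$)}] There is a constant $C_q$ such that
$\|Z\|_{L^q}\leq C_qM^{-1/2}$ for all $t\in\Z$, $T\geq T_0$ and $M\in2\N^*$.
\end{itemize}
Assumption~(C) of RSP asks for such a bound for every $q$, lag and taper, with
the normalization $H_M$. Since $H_M/M\leq\|h\|_\infty^2$, it implies (C$_q$) for
all $q$.

The letter $K$ stands for a finite constant which may change at each occurrence.
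It depends only on $d,\beta,R,f_-,\|h\|_\infty,\|h'\|_\infty$ and $N$, and is
locally bounded in these parameters.

\subsection{Bounds on the estimation error}
We begin with the expansion, which contains Theorem~3.2 of RSP.

\begin{theorem}\label{thm:expansion}
Assume \textup{(M-1)} and \textup{(H)}. For each $u\in\R$ there are vectors
$\bm a_1(u),\dots,\bm a_k(u)\in\R^d$, determined by $h$ and $f$ and of norm at most
$K$, such that for all $t\in\Z$, $T\geq T_0$ and $M\in2\N^*$,
\begin{equation}\label{eq:expansion}
\widehat\btheta_{t,T}(M)-\btheta_{t/T}
=\sum_{\ell=1}^k\bm a_\ell(t/T)\Bigl(\frac MT\Bigr)^{\ell}+\bm r+\bm v\;,
\end{equation}
where, for every outcome and for every $q$ such that \textup{(C$_q$)} holds,
\begin{equation}\label{eq:rv}
\|\bm r\|\leq K\Bigl(\frac1M+\Bigl(\frac MT\Bigr)^{\beta}\Bigr)\;,\qquad
\|\bm v\|_{L^q}\leq K(1+C_q)\,M^{-1/2}\;.
\end{equation}
If $h$ is symmetric, then $\bm a_\ell=0$ for every odd $\ell$. Moreover, $\bm r$
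can be chosen non-random when $T\geq T_1$, where $T_1$ depends on the same
parameters as $K$.
\end{theorem}

Appendix~\ref{app:expansion} contains the proof.

\begin{remark}
Three points are implicit in the notation of RSP, and none is an added
restriction.

(i) The coefficients $\bm a_\ell$ depend on $t/T$. In their proof they are built
from the derivatives of $f$ at that point.

(ii) The constants depend on $N$, already in (C). Otherwise, apply (C) to
$h=\sqrt2\,\mathbf 1_E$, where $E$ is a finite union of intervals of total length
$1/2$ that contains exactly one, or two consecutive, of the points $s/M$.
Letting $M\to\infty$ would make every $X_{t,T}^2$ and $X_{t,T}X_{t-1,T}$
non-random. Then $|\gamma(u,1)|=\gamma(u,0)$, which contradicts $f\geq f_-$.

(iii) A non-random $\bm r$ requires a threshold on $T$. For a fixed $T$ and a
large $R$, the assumptions allow $X_{0,T}$ and $X_{1,T}$ to be independent signs
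and all other $X_{s,T}$ to vanish. With $d=1$ and $h\equiv1$, the estimator at
$t=0$ then equals $X_{0,T}X_{1,T}/2$ for all $M$.
\end{remark}

Following RSP, we now cancel the polynomial in \eqref{eq:expansion}. Let
$\omega_0,\dots,\omega_k$ be the unique solution of the Vandermonde system
\begin{equation}\label{eq:weights}
\sum_j\omega_j\,2^{j\ell}=\mathbf 1_{\{\ell=0\}}\;,\qquad 0\leq\ell\leq k\;,
\end{equation}
and set $\widetilde\btheta_{t,T}(M)=\sum_j\omega_j\,\widehat\btheta_{t,T}(2^jM)$.
The next two statements contain Theorem~3.4 and Corollary~3.6 of RSP. Both are
proved in Appendix~\ref{app:romberg}.

\begin{theorem}\label{thm:romberg}
Assume \textup{(M-1)} and \textup{(H)}. For all $t\in\Z$, $T\geq T_0$ and
$M\in2\N^*$,
\[
\widetilde\btheta_{t,T}(M)-\btheta_{t/T}=\bm r+\bm v\;,
\]
where $\bm r$ and $\bm v$ satisfy \eqref{eq:rv}, and $\bm r$ is non-random if
$T\geq T_1$.
\end{theorem}

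\begin{remark}
For a symmetric taper, the proof uses \eqref{eq:weights} for even $\ell$ only.
These equations form a Vandermonde system with nodes $4^j$ in the unknowns
$\omega_0,\dots,\omega_{\lfloor k/2\rfloor}$. Hence $\lfloor k/2\rfloor+1$
bandwidths are enough, where Remark~3.5 of RSP uses $k$.
\end{remark}

\begin{corollary}\label{cor:rate}
Assume \textup{(M-1)}, \textup{(H)} and \textup{(C$_q$)}, and let
$M=2\lfloor T^{2\beta/(2\beta+1)}\rfloor$. For all $t\in\Z$ and $T\geq T_0$,
\[
\bigl\|\widetilde\btheta_{t,T}(M)-\btheta_{t/T}\bigr\|_{L^q}
\leq K(1+C_q)\,T^{-\beta/(2\beta+1)}\;.
\]
The same bound holds with any smaller positive exponent on the left-hand side.
\end{corollary}

\section{Application to TVAR processes}\label{sec:tvar}

Consider the equation
\begin{equation}\label{eq:tvar}
X_{t,T}=\sum_{j=1}^d\theta_j(t/T)\,X_{t-j,T}+\sigma(t/T)\,\xi_t\;,
\end{equation}
and write $\btheta(u)=[\theta_1(u)\,\dots\,\theta_d(u)]'$ and
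$p(z;u)=1-\sum_j\theta_j(u)z^j$.
\begin{itemize}
\item[\textbf{(M-2)}] The $\xi_t$ are i.i.d.\ with mean $0$ and variance $1$. The
functions $\btheta(\cdot)$ and $\sigma$ belong to $\Lambda(\beta,R_0)$, and
$0<\sigma_-\leq\sigma\leq\sigma_+$. For some $\delta\in(0,1)$, no $p(\cdot\,;u)$
vanishes on $\{|z|<1/\delta\}$.
\end{itemize}
Like RSP, we define the process through \citet[Proposition~1]{GRS2015}. It
provides $T_0$, $\bar K$ and $\delta_1\in(0,1)$, depending only on $d$ and the
constants in (M-2), with the following property. For $T\geq T_0$, Equation
\eqref{eq:tvar} has a unique solution that is bounded in probability as
$t\to-\infty$, and
\begin{equation}\label{eq:ma}
X_{t,T}=\sum_{i\geq0}\psi_{t,T}(i)\,\xi_{t-i}\;,\qquad
|\psi_{t,T}(i)|\leq\bar K\delta_1^{\,i}\;,
\end{equation}
with non-random coefficients. Corollary~4.2 of RSP assumes that $\xi_0$ has
moments of all orders. The following version, proved in
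Appendix~\ref{app:tvar}, needs only one.

\begin{corollary}\label{cor:tvar}
Assume \textup{(M-2)}, \textup{(H)} and $\E|\xi_0|^{2q}<\infty$ for some $q\geq2$.
Let $M=2\lfloor T^{2\beta/(2\beta+1)}\rfloor$. For all $t\in\Z$ and $T\geq T_0$,
\[
\bigl\|\widetilde\btheta_{t,T}(M)-\btheta(t/T)\bigr\|_{L^q}\leq C\,T^{-\beta/(2\beta+1)}\;,
\]
where $C$ depends only on $d$, $q$, $h$, $\E|\xi_0|^{2q}$ and the constants in
\textup{(M-2)}.
\end{corollary}

This is the rate of the lower bound of \citet[Theorem~4]{MPR2005}.

\appendix

\section{A useful lemma}\label{app:lemma}

Write $m(\bc)$ for the smallest eigenvalue of $\Gamma(\bc)$.

\begin{lemma}\label{lem:lip}
Let $\bc,\bg\in\cK$, and let $\varphi$ be a density of $\bc$. Then
$m(\bc)\geq2\pi\inf\varphi$, and $m(\bc)>0$ unless $\bc=0$. Moreover
$1+\|F(\bc)\|_1\leq2^d$, and
\begin{equation}\label{eq:lip}
m(\bg)\,\|F(\bc)-F(\bg)\|\leq 2^d\sqrt d\;\|\bc-\bg\|_\infty\;.
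\end{equation}
\end{lemma}

\begin{proof}
Put $[\theta_1\,\dots\,\theta_d]'=F(\bc)$ once $\Gamma(\bc)$ is known to be
invertible or zero. The assertions before \eqref{eq:lip} are trivial if $\bc=0$.
Otherwise
\[
\langle P,Q\rangle=\int_{-\pi}^{\pi}P(\rme^{\rmi\lambda})\,
\overline{Q(\rme^{\rmi\lambda})}\,\varphi(\lambda)\,\rmd\lambda
\]
is an inner product on complex polynomials, since a non-zero polynomial has
finitely many zeros. The matrix $\Gamma(\bc)$ is the Gram matrix of
$1,z,\dots,z^{d-1}$. This gives $m(\bc)>0$ and, by Parseval's identity,
$m(\bc)\geq2\pi\inf\varphi$.

The equations $c_i=\sum_jc_{|i-j|}\theta_j$, $1\leq i\leq d$, say that
$P=z^d-\sum_j\theta_jz^{d-j}$ is orthogonal to all polynomials of lower degree. If
$P=(z-\zeta)Q$, then $\langle P,Q\rangle=0$, that is,
$\zeta\langle Q,Q\rangle=\langle zQ,Q\rangle$. As $zQ$ and $Q$ have the same norm,
the Cauchy-Schwarz inequality gives $|\zeta|\leq1$. Expanding
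$P=\prod_j(z-\zeta_j)$ yields $1+\|F(\bc)\|_1\leq\prod_j(1+|\zeta_j|)\leq2^d$.

Finally, by the Yule-Walker equations for $\bc$ and $\bg$, which also hold for the
zero vector, the $i$-th coordinate of $\Gamma(\bg)(F(\bc)-F(\bg))$ equals
\[
(c_i-g_i)-\sum_{j=1}^d(c_{|i-j|}-g_{|i-j|})\,\theta_j\;.
\]
Its modulus is at most $2^d\|\bc-\bg\|_\infty$, and \eqref{eq:lip} follows.
\end{proof}

\section{Proofs in the general setting}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:expansion}}\label{app:expansion}
Fix $u\in\R$. For $b\in\R$, define $\bg(b)=(g_0(b),\dots,g_d(b))$ and $\bvt(b)$ by
\[
g_\ell(b)=\int_0^1h^2(x)\,\gamma\bigl(u+b(x-\tfrac12),\ell\bigr)\,\rmd x\;,
\qquad \bvt(b)=F(\bg(b))\;.
\]
Since $h^2(x)\,\rmd x$ is a probability measure, $\bvt(0)=\btheta_u$. For the same
reason, $\bg(b)$ is an element of $\cK$ whose density
$\int_0^1h^2(x)f(u+b(x-\frac12),\cdot)\,\rmd x$ is at least $f_-$. By
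Lemma~\ref{lem:lip},
\begin{equation}\label{eq:elliptic}
m(\bg(b))\geq2\pi f_-\qquad\text{for all }b\in\R\;.
\end{equation}

\medskip\noindent
\emph{Step 1. The function $\bvt$ belongs to $\Lambda(\beta,K)$.}
Differentiation under the integral sign gives $g_\ell\in\Lambda(\beta,2\pi R)$. By
\eqref{eq:elliptic}, $D=\det\Gamma(\bg)\geq(2\pi f_-)^d$. By Cramer's rule, for
$n\leq k$ each coordinate of $\bvt^{(n)}$ is a fixed polynomial in $1/D$ and the
$g_\ell^{(i)}$, $i\leq n$. These functions are bounded by $K$ and $\alpha$-H\"older
with constant $K$, so the same is true of $\bvt^{(n)}$.

Set $\bm a_\ell(u)=\bvt^{(\ell)}(0)/\ell!$. If $h$ is symmetric, the substitution
$x\mapsto1-x$ shows that $\bg$ is even. Then $\bvt$ is even, and $\bm a_\ell(u)=0$
for odd $\ell$.

\medskip\noindent
\emph{Step 2. With $u=t/T$, $b=M/T$ and $\varepsilon=M^{-1}+T^{-\min(1,\beta)}$,}
\begin{equation}\label{eq:mean}
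\|\mc-\bg(b)\|_\infty\leq K\varepsilon\;.
\end{equation}
Fix $0\leq\ell\leq d$. Put $w_s=h(\frac sM)h(\frac{s-\ell}M)$ and
$\gamma_s^*=\E[X_{t+s-M/2,T}X_{t+s-\ell-M/2,T}]$, and abbreviate
$\gamma_x=\gamma(u+b(x-\frac12),\ell)$. Then
\[
\bar c_\ell-g_\ell(b)=\sum_{s=1}^M\int_{(s-1)/M}^{s/M}
\Bigl[w_s\,(\gamma^*_s-\gamma_x)+\bigl(w_s-h^2(x)\bigr)\gamma_x\Bigr]\rmd x\;.
\]
In the $s$-th integral, $u+b(x-\frac12)$ is within $1/T$ of $(t+s-M/2)/T$. By
\eqref{eq:wls} and the H\"older continuity of $\gamma(\cdot,\ell)$, the first term
in the bracket is at most $KT^{-\min(1,\beta)}$ in modulus. The second is at most
$4\pi R\|h\|_\infty V_s$, where $V_s$ is the variation of $h$ on
$[\frac{s-\ell-1}M,\frac sM]$. The variation of $h$ on $\R$ is at most
$\|h'\|_\infty+2N\|h\|_\infty$, and $\sum_sV_s$ counts it at most $\ell+1$ times.
As each interval of integration has length $1/M$, \eqref{eq:mean} follows.

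\medskip\noindent
\emph{Step 3. Conclusion.}
By \eqref{eq:lip}, \eqref{eq:elliptic} and \eqref{eq:mean}, the vector
$\bm e=\widehat\btheta_{t,T}(M)-\bvt(b)=F(\hc)-F(\bg(b))$ satisfies
\begin{equation}\label{eq:key}
\|\bm e\|\leq K\,\|\hc-\bg(b)\|_\infty\leq K(Z+\varepsilon)\;.
\end{equation}
By Step 1 and \eqref{eq:taylor},
\begin{equation}\label{eq:taylor-vt}
\Bigl\|\bvt(b)-\btheta_u-\sum_{\ell=1}^k\bm a_\ell(u)\,b^\ell\Bigr\|\leq Kb^\beta\;.
\end{equation}
Take $\bm v=\frac Z{Z+\varepsilon}\bm e$ and let \eqref{eq:expansion} define $\bm r$.
Then $\|\bm v\|\leq KZ$ and $\|\bm r\|\leq K(\varepsilon+b^\beta)$. This gives
\eqref{eq:rv}, because $T^{-\min(1,\beta)}\leq M^{-1}+b^\beta$. Indeed
$T^{-\beta}\leq b^\beta$ always, while $T^{-1}\leq M^{-1}$ if $b\leq1$ and
$T^{-1}\leq b^\beta$ if $b>1$.

For the last assertion, take instead $\bm v=F(\hc)-F(\mc)$, which makes $\bm r$
non-random. As in \eqref{eq:key}, $\|F(\mc)-\bvt(b)\|\leq K\varepsilon$, so $\bm r$
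obeys the same bound as before. By \eqref{eq:elliptic} and \eqref{eq:mean},
$m(\mc)\geq2\pi f_--K\varepsilon$, which is at least $\pi f_--K/M$ when $T$ exceeds
a suitable $T_1$. Now \eqref{eq:lip} and $\|\bm v\|\leq2^{d+1}$ give
$\pi f_-\|\bm v\|\leq K(Z+1/M)$, and \eqref{eq:rv} holds again. \qed

\subsection{Proof of Theorem~\ref{thm:romberg} and Corollary~\ref{cor:rate}}
\label{app:romberg}
Write \eqref{eq:expansion} at the bandwidths $2^jM$ and take the linear
combination with weights $\omega_j$. By \eqref{eq:weights}, the weights add up to
one and the polynomial terms cancel. The weights depend on $k$ only, so the
combined remainders satisfy \eqref{eq:rv}. This proves the theorem.

In the corollary, $T^{2\beta/(2\beta+1)}\leq M\leq2T^{2\beta/(2\beta+1)}$. Hence
$M^{-1}$, $M^{-1/2}$ and $(M/T)^\beta$ are all at most
$2^\beta T^{-\beta/(2\beta+1)}$. Smaller exponents follow from Jensen's
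inequality. \qed

\section{Proof for TVAR processes}\label{app:tvar}

We obtain Corollary~\ref{cor:tvar} from Corollary~\ref{cor:rate} by checking (M-1),
the equality $\btheta_u=\btheta(u)$, and (C$_q$). Here $C$ denotes any constant
with the dependence allowed in Corollary~\ref{cor:tvar}.

Factor $p(z;u)=\prod_{j=1}^d(1-\zeta_jz)$, where $|\zeta_j|\leq\delta$. On the unit
circle, $(1-\delta)^d\leq|p|\leq(1+\delta)^d$. Therefore
\[
f(u,\lambda)=\frac{\sigma^2(u)}{2\pi\,|p(\rme^{-\rmi\lambda};u)|^2}
\]
is at least $1/C$, and $f(\cdot,\lambda)\in\Lambda(\beta,C)$ by the argument of Step 1.
It is the spectral density of the stationary causal solution $(W_s)$ of
\eqref{eq:tvar} with parameters frozen at $u$, whence $\btheta_u=\btheta(u)$.

Let $u=t/T$ and $\Delta_s=X_{s,T}-W_s$. By \eqref{eq:ma}, $X$ and $\Delta$ are bounded
in $L^2$ by $C$. With $B$ the backshift operator,
\[
p(B;u)\Delta_s=\sum_{j=1}^d\bigl(\theta_j(s/T)-\theta_j(u)\bigr)X_{s-j,T}
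+\bigl(\sigma(s/T)-\sigma(u)\bigr)\xi_s\;,
\]
and the right-hand side has $L^2$ norm at most $C|s-t|\,T^{-\min(1,\beta)}$. The
power series of $1/p(z;u)$ is dominated term by term by that of
$(1-\delta z)^{-d}$. Inverting the filter thus gives
$\|\Delta_{t-\ell}\|_{L^2}\leq CT^{-\min(1,\beta)}$ for $0\leq\ell\leq d$. The
Cauchy-Schwarz inequality now yields \eqref{eq:wls}, so (M-1) holds.

For (C$_q$), insert \eqref{eq:ma} into $\widehat c_\ell$:
\[
\widehat c_\ell-\bar c_\ell=\frac1M\sum_{i,j\geq0}\;\sum_{n=t+1-M/2}^{t+M/2}
w_{n,i,j}\,\bigl(\xi_{n-i}\xi_{n-\ell-j}-\E[\xi_{n-i}\xi_{n-\ell-j}]\bigr)\;,
\]
with non-random weights $|w_{n,i,j}|\leq C\delta_1^{\,i+j}$. For fixed $i$ and $j$,
the terms $\eta_n$ of the inner sum are martingale differences for the filtration
generated by $(\xi_r)_{r\leq n-\min(i,\ell+j)}$. For $q\geq2$, the inequality of
\citet{Burkholder1973}, combined with Minkowski's, reads
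$\|\sum_n\eta_n\|_{L^q}\leq B_q(\sum_n\|\eta_n\|_{L^q}^2)^{1/2}$, with $B_q$
depending on $q$ only. The inner sum therefore has $L^q$ norm at most
$C\delta_1^{\,i+j}M^{1/2}$. Summing over $i$, $j$ and $\ell$ gives (C$_q$). \qed

\begin{thebibliography}{9}

\bibitem[Burkholder(1973)]{Burkholder1973}
D.~L. Burkholder. Distribution function inequalities for martingales.
\emph{Ann. Probab.} \textbf{1}, 19--42 (1973).

\bibitem[Dahlhaus(1996)]{Dahlhaus1996}
R.~Dahlhaus. On the Kullback-Leibler information divergence of locally
stationary processes. \emph{Stochastic Process. Appl.} \textbf{62}, 139--168
(1996).

\bibitem[Dahlhaus and Giraitis(1998)]{DG1998}
R.~Dahlhaus and L.~Giraitis. On the optimal segment length for parameter
estimates for locally stationary time series. \emph{J. Time Ser. Anal.}
\textbf{19}, 629--655 (1998).

\bibitem[Giraud et~al.(2015)]{GRS2015}
C.~Giraud, F.~Roueff and A.~S\'anchez-P\'erez. Aggregation of predictors for
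nonstationary sub-linear processes and online adaptive forecasting of time
varying autoregressive processes. \emph{Ann. Statist.} \textbf{43}, 2412--2450
(2015).

\bibitem[Kley et~al.(2019)]{KPF2019}
T.~Kley, P.~Preu{\ss} and P.~Fryzlewicz. Predictive, finite-sample model choice
for time series under stationarity and non-stationarity. \emph{Electron. J.
Stat.} \textbf{13}, 3710--3774 (2019).

\bibitem[Landau(1987)]{Landau1987}
H.~J. Landau. Maximum entropy and the moment problem. \emph{Bull. Amer. Math.
Soc.} \textbf{16}, 47--77 (1987).

\bibitem[Moulines et~al.(2005)]{MPR2005}
E.~Moulines, P.~Priouret and F.~Roueff. On recursive estimation for time varying
autoregressive processes. \emph{Ann. Statist.} \textbf{33}, 2610--2654 (2005).

\bibitem[Roueff and S\'anchez-P\'erez(2018)]{RSP2018}
F.~Roueff and A.~S\'anchez-P\'erez. Prediction of weakly locally stationary
processes by auto-regression. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}
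\textbf{15}, 1215--1239 (2018). Statements are numbered as in arXiv:1602.01942.

\bibitem[Simon(2005)]{Simon2005}
B.~Simon. OPUC on one foot. \emph{Bull. Amer. Math. Soc.} \textbf{42}, 431--460
(2005).

\end{thebibliography}

\end{document}
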